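\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Event}{\mathbf{Event}}
\newcommand{\CStar}{\mathsf{CStar}}
\newcommand{\vN}{\mathsf{vN}}

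\title{\textbf{Operator Algebras from Reversible Measurement}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the operator-algebraic formalism of quantum theory from two operational principles, with no bound on the dimension of systems. The first is local tomography. The second says that every yes-no measurement can be carried out through a reversible interaction with one fixed, finite apparatus. In any probabilistic theory obeying them, systems are described by complex C*-algebras and events by completely positive maps. Adding conditions on limits and superselection rules, we obtain axioms which determine the category of von Neumann algebras up to equivalence, a standing goal of effectus theory.
\end{abstract}

\section{Introduction}

A central aim of the operational approach to physics is to recover quantum theory from statements about what can be done in a laboratory. For finite-dimensional systems this has been achieved in several ways \cite{Hardy,CDP11,MM,SSC,TullRec}. Most recently, Nakahira \cite{Nakahira} has shown that local tomography and purification suffice, answering a question of Chiribella, D'Ariano and Perinotti \cite{CDP10}. These results lead to matrix algebras. Quantum fields, infinite lattices and quantum programs with infinite data types require general C*-algebras and von Neumann algebras. Arguments based on purification do not reach these, since a von Neumann algebra may have no normal pure states at all.

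A framework without restrictions on dimension is provided by \emph{effectus theory} \cite{Jacobs,Effectus}, and by the \emph{operational theories with control} and \emph{operational categories} through which Tull \cite{Tull} connected it with the probabilistic approach. Its leading example is the category of von Neumann algebras, and the problem of finding axioms which single out this category is posed explicitly in \cite[Chapter~3]{BasThesis}. The closest result we know of is due to Westerbaan and van de Wetering \cite{WW}. From axioms on filters, pure maps and sequential measurement they obtain Jordan operator algebras and positive maps.

In this work we obtain associative algebras and completely positive maps, and then characterise the category itself. Our starting point is von Neumann's account of measurement \cite{vN}: one prepares an apparatus, lets it interact reversibly with the system, and reads the apparatus. We ask that a single apparatus of finite dimension, the \emph{pointer}, be sufficient for every measurement with two outcomes. Together with local tomography, this forces every system to be described by a C*-algebra. We assume nothing about pure states, sharp measurements, spectral decompositions or continuous dynamics. We also do not assume that the pointer is a quantum system.

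Section~\ref{sec:theories} sets up the framework and the two axioms. Section~\ref{sec:finite} contains the main step, a gap theorem for a system of finite dimension $D$ (Theorem~\ref{thm:gap}). Either the group of reversible filters on $n$ copies of the system has dimension at most $(D-1+o(1))^n$, or the system is a C*-algebra. A count of parameters puts the pointer in the second case.

In Section~\ref{sec:general} we transfer this structure from the pointer to all other systems, obtaining our first main result, Theorem~\ref{thm:main}. In Section~\ref{sec:vN} we add two further axioms and prove our second, Theorem~\ref{thm:char}. The results may be summarised as follows.
\begin{center}
\begin{tabular}{lll}
Axioms~\ref{ax:LT}--\ref{ax:pointer} & C*-algebras and completely positive maps & Theorem~\ref{thm:main}\\
Axioms~\ref{ax:LT}--\ref{ax:normal} & von Neumann algebras, with the spatial tensor product & Theorem~\ref{thm:normal}\\
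Axioms~\ref{ax:LT}--\ref{ax:super} & the whole category of von Neumann algebras & Theorem~\ref{thm:char}
\end{tabular}
\end{center}

\paragraph*{Notation.} We write $Q^n$ for the $n$-th tensor power of a system, and suppress coherence isomorphisms. The tensor product $\otimes$ of vector spaces is algebraic, and $\mathbin{\overline{\otimes}}$ is the spatial tensor product of von Neumann algebras. C*-algebras are complex and unital, and may be zero. We abbreviate (unital) completely positive to (U)CP, write $M_k$ for the $k \times k$ complex matrices, and put $\Ad_k(x) = kxk^*$. The labels (F1)--(F7) refer to standard facts about operator algebras, stated in Appendix~\ref{app:facts}.

\section{Probabilistic Theories} \label{sec:theories}

\subsection{The framework}

We use the following features of a monoidal operational theory with control $\Theta$, as defined in \cite{Tull}. There is a symmetric monoidal category $\Event_\Theta$ of \emph{systems} and \emph{events}, with unit $I$. Events $I \to A$, $A \to I$ and $I \to I$ are \emph{states}, \emph{effects} and \emph{scalars}. Certain finite families $\{f_x \colon A \to B_x\}$ are \emph{tests}, and each event occurs in one. An event forming a test by itself is \emph{deterministic}. Two events of the same type in a test can be merged into their \emph{coarse-graining} $f \ovee g$, over which $\circ$ and $\otimes$ distribute. Tests can be run in parallel, and also in sequence with the second depending on the outcome of the first. Each system has exactly one deterministic effect $1_A$, called \emph{discarding}, and each effect $a$ lies in a unique test $\{a, a^\bot\}$ consisting of two effects.

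\begin{definition}
A \emph{probabilistic theory} is a monoidal operational theory with control in which:
\begin{itemize}
\item the scalars are $[0,1]$, with the usual sum and product, and the tests consisting of scalars are the finite probability distributions;
\item each non-zero state is a scalar multiple of a deterministic state.
\end{itemize}
\end{definition}

These are essentially the causal theories of \cite{CDP10}, without the assumptions of finite dimension and closure under limits. By tossing a coin to choose a test, we can form subconvex combinations of events of any given type. We write $\omega(a)$ for the probability $a \circ \omega$. An event is \emph{reversible} when it is an isomorphism. A system is \emph{finite} when its states are determined by their values on some finite list of effects.

\subsection{The two axioms}

Our first axiom is standard. We state it in a form which also identifies events that no experiment can tell apart.

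\begin{axiom}[Local tomography] \label{ax:LT}
Two events $f, g \colon A \to B \otimes C$ are equal whenever $(b \otimes c) \circ f \circ \omega = (b \otimes c) \circ g \circ \omega$ for all states $\omega$ and effects $b$, $c$.
\end{axiom}

The second says that measurements arise from reversible interactions, and that the apparatus needed to record one bit does not grow with the system being measured.

\begin{axiom}[Reversible measurement] \label{ax:pointer}
There is a finite system $Q$, the \emph{pointer}, such that every effect $a$ on every system $A$ has the form
\[
a = \big( A \xrightarrow{\ \id \otimes \sigma\ } A \otimes Q \xrightarrow{\ u\ } A \otimes Q \xrightarrow{\ 1_A \otimes b\ } I \big)
\]
for some state $\sigma$, reversible event $u$ and effect $b$.
\end{axiom}

\subsection{Linear structure}

From now on $\Theta$ is a probabilistic theory satisfying Axiom~\ref{ax:LT}. Regard the effects on $A$ as functions on its set of states, and let $E_A$ and $V_A$ be their real and complex spans. Each state extends to a linear functional on $V_A$. We write $x^*$ for the complex conjugate of $x \in V_A$, and $x \geq 0$ when $\omega(x) \geq 0$ for every state $\omega$. Then $1 = 1_A$ is an Archimedean order unit of $E_A$, and we give $E_A$ the order unit norm.

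Each event $f \colon A \to B$ induces a positive linear map $\hat f \colon V_B \to V_A$, with $\hat f(b) = b \circ f$ on effects and $\hat f(1) \leq 1$. Taking $C = I$ in Axiom~\ref{ax:LT} shows that $\hat f$ determines $f$. If $u$ is reversible, with inverse $v$, then $1 = \hat u \hat v(1) \leq \hat u(1) \leq 1$. Hence $\hat u$ is a unital order isomorphism.

\begin{lemma} \label{lem:linear}
\begin{enumerate}[i)]
\item A linear combination of states of $A \otimes B$ which vanishes on product effects vanishes on all effects.
\item If $Q$ is finite then $V_Q$ is finite-dimensional, and the deterministic states span its dual.
\item The product of effects extends to a linear injection $V_A \otimes V_B \to V_{A \otimes B}$. It is bijective when $V_B$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
i) It suffices to treat real combinations. After rescaling, such a combination is a difference of two subconvex combinations, and so of two states. These are equal by Axiom~\ref{ax:LT}.

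ii) By the same argument, a combination of states of $Q$ vanishing on the given finite list of effects is zero. So the states span a finite-dimensional space of functionals, which separates the points of $V_Q$.

iii) For a state $\omega$ of $A \otimes B$ we have $\omega(a \otimes b) = \omega_b(a)$, where $\omega_b = (\id \otimes b) \circ \omega$ is a state of $A$. So the product respects linear relations in $a$, and likewise in $b$. Evaluating on product states shows injectivity.

Now let effects $b_j$ form a finite basis of $V_B$, and let $\sigma_j$ be the dual basis, written as combinations of states. By i), each state $\omega$ agrees with $\sum_j \omega_{b_j} \otimes \sigma_j$ on all effects. Hence any effect $c$ on $A \otimes B$ equals $\sum_j c_j \otimes b_j$, where $c_j = c \circ (\id \otimes \sigma_j) \in V_A$.
\end{proof}

For finite $Q$ we therefore identify $V_{A \otimes Q^n}$ with $V_A \otimes V_Q^{\otimes n}$. The equation in Axiom~\ref{ax:pointer} becomes
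\begin{equation} \label{eq:pointer}
a = (\id \otimes \sigma)\big(\hat u(1 \otimes b)\big).
\end{equation}

\subsection{Examples} \label{sec:examples}

\noindent i) In the theory $\CStar$, systems are C*-algebras, composed by the minimal tensor product. Events $A \to B$ are subunital CP maps $B \to A$, and a family of them is a test when their values at $1$ sum to $1$. Axiom~\ref{ax:LT} holds because elementary tensors span a dense subspace. Axiom~\ref{ax:pointer} holds with $Q = M_2$. Indeed, for $0 \leq a \leq 1$ the matrix
\[
w = \begin{pmatrix} \sqrt{a} & -\sqrt{1-a} \\ \sqrt{1-a} & \sqrt{a} \end{pmatrix}
\]
is unitary, and the top left entry of $w^*(1 \otimes e_{11})w$ is $a$.

\medskip\noindent ii) The theory $\vN$ is defined in the same way from von Neumann algebras, normal subunital CP maps and the tensor product $\mathbin{\overline{\otimes}}$. It satisfies both axioms for the same reasons.

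\medskip\noindent iii) Neither axiom implies the other. Quantum theory over the reals satisfies Axiom~\ref{ax:pointer}, by the same matrix, but fails Axiom~\ref{ax:LT}. Classical probability theory satisfies Axiom~\ref{ax:LT} but fails Axiom~\ref{ax:pointer}, by Lemma~\ref{lem:pointer} below. Classical systems can still occur inside a theory satisfying both axioms, as they do in $\CStar$.

\medskip\noindent iv) Finiteness of the pointer is essential. Take as systems the tensor powers of a countably infinite array $R$ of no-signalling boxes \cite{Barrett}, with each effect involving finitely many boxes. This theory is locally tomographic. Since $R^n \simeq R$ for $n \geq 1$, any effect can be measured by swapping the system into an apparatus $R$. But the theory contains Popescu--Rohrlich correlations, which no pair of commuting C*-algebras can produce.

\section{Finite Systems} \label{sec:finite}

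Fix a finite system $Q$, write $V = V_Q$, and suppose that $D = \dim V \geq 2$. We will not use Axiom~\ref{ax:pointer} until Section~\ref{sec:thepointer}.

\subsection{Reversible filters}

Let $\cP_n \subseteq \End(V^{\otimes n})$ be the closure of the set of maps $\lambda \hat f$, where $\lambda \geq 0$ and $f \colon Q^n \to Q^n$ is an event. This is a closed semigroup of positive maps. Let $\Gamma_n$ consist of those $T \in \cP_n$ having an inverse in $\cP_n$. We call these \emph{reversible filters}, since they include all events which can be undone with a fixed non-zero probability. As a closed subgroup of $GL(E_{Q^n})$, the group $\Gamma_n$ is a Lie group. Its Lie algebra and the complexification of this are
\[
\fg_n = \{X \mid e^{tX} \in \cP_n \text{ for all } t \in \RR\}, \qquad \fl_n = \fg_n + i \fg_n \subseteq \End(V)^{\otimes n}.
\]
For an operator $X$ put $\overline X(x) = X(x^*)^*$. Then $\fg_n = \{X \in \fl_n \mid \overline X = X\}$.

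We will repeatedly use the following form of the product formula. Let $\cP$ be a norm-closed semigroup of bounded operators, and let $F \colon \RR \to \cP$ be norm-differentiable at $0$, with $F(0) = \id$. Then
\begin{equation} \label{eq:product}
e^{tF'(0)} = \lim_{k \to \infty} F(t/k)^k \in \cP \qquad \text{for all } t \in \RR.
\end{equation}

\begin{definition}
Let $W$ be a finite-dimensional complex vector space. A sequence of subspaces $K_n \subseteq W^{\otimes n}$, for $n \geq 1$, is \emph{hereditary} when each $K_n$ is invariant under permutations of the factors, and $(\id \otimes \varphi)(K_{n+1}) \subseteq K_n$ for every $\varphi \in W^*$. A subspace $U \subseteq W$ is then called \emph{admissible} when $U^{\otimes n} \subseteq K_n$ for all $n$.
\end{definition}

In a hereditary sequence we may thus \emph{contract} any factor with any functional.

\begin{lemma} \label{lem:hereditary}
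The sequence $\fl_n \subseteq \End(V)^{\otimes n}$ is hereditary. Moreover $\id \in \fl_1$, and $\fl_n \otimes \id \subseteq \fl_{n+1}$.
\end{lemma}

\begin{proof}
Permutations of the copies of $Q$ are reversible events, $\cP_1$ contains the positive multiples of $\id$, and $\cP_n \otimes \id \subseteq \cP_{n+1}$. So only contractions need attention.

Take a deterministic state $\sigma$ and an effect $b$ with $\sigma(b) > 0$, and put $\varphi(T) = \sigma(Tb)/\sigma(b)$. For an event $f$ on $Q^{n+1}$, the operator $(\id \otimes \varphi)(\hat f)$ is a positive multiple of the map induced by $(\id \otimes b) \circ f \circ (\id \otimes \sigma)$. Hence $\id \otimes \varphi$ maps $\cP_{n+1}$ into $\cP_n$, and it preserves the identity. For $X \in \fg_{n+1}$, applying \eqref{eq:product} to $F(t) = (\id \otimes \varphi)(e^{tX})$ gives $(\id \otimes \varphi)(X) \in \fg_n$.

These $\varphi$ span the dual of $\End(V)$. Indeed, the $\sigma$ span $V^*$, and each effect $b$ is a linear combination of the effects $1$ and $\frac12(1 + b)$, which are non-zero on every $\sigma$.
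\end{proof}

The next lemma is pure multilinear algebra, and is proved in Appendix~\ref{app:growth}.

\begin{lemma}[Growth] \label{lem:growth}
Let $K_n \subseteq W^{\otimes n}$ be hereditary, and $D \geq 2$ an integer. If $\limsup_n (\dim K_n)^{1/n} > D - 1$, then there is an admissible subspace of dimension at least $D$.
\end{lemma}

\subsection{A gap theorem}

In quantum theory, $\fl_n$ is spanned by the operators of left and right multiplication. The left multiplications on a single copy form an admissible subspace of dimension $D$. We now show that any admissible subspace this large defines a multiplication.

\begin{theorem} \label{thm:gap}
Suppose that $\limsup_n (\dim \Gamma_n)^{1/n} > D - 1$. Then $V$ has a product making it a C*-algebra, with the given unit and involution, such that for every $n$:
\begin{enumerate}[i)]
\item $\Ad_k \in \cP_n$ for all $k \in V^{\otimes n}$;
\item the positive elements of $V_{Q^n}$ are those of the C*-algebra $V^{\otimes n}$.
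\end{enumerate}
\end{theorem}

\begin{proof}
Choose $U \subseteq \End(V)$ admissible for $(\fl_n)$ and of the largest possible dimension. By Lemma~\ref{lem:growth}, $\dim U \geq D$. By Lemma~\ref{lem:hereditary}, $U + \CC\,\id$ is admissible, so $\id \in U$. The conjugate space $\overline U$ is admissible too.

\smallskip\noindent\emph{Step 1: $U$ commutes with $\overline U$.} Suppose that $[X,Y] \neq 0$ for some $X \in U$ and $Y \in \overline U$. For $Z \in U^{\otimes m}$ and $Z' \in \overline U^{\otimes r}$ we have
\[
[X \otimes Z \otimes \id,\ Y \otimes \id \otimes Z'] = [X,Y] \otimes Z \otimes Z' \in \fl_{1+m+r}.
\]
Contracting the first factor gives $Z \otimes Z' \in \fl_{m+r}$. So $U + \overline U$ is admissible, and by maximality $U = \overline U$. In particular, $U$ is not commutative.

Now let $X, Y$ be any two elements of $U$ with $XY \neq YX$, and let $Z \in U^{\otimes m}$. For each $n \geq 1$,
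\[
C_n := [X^{\otimes n} \otimes Z,\ Y^{\otimes n} \otimes \id] = \big((XY)^{\otimes n} - (YX)^{\otimes n}\big) \otimes Z \in \fl_{n+m}.
\]
Choose a functional $\varphi$ with $\varphi(XY) \neq \varphi(YX)$. Contracting the first factor of $C_{n+1}$ with $\varphi$, and subtracting $\varphi(YX)\,C_n$, shows that $(XY)^{\otimes n} \otimes Z \in \fl_{n+m}$. So $U + \CC\,XY$ is admissible, and $XY \in U$. Since $U$ is not commutative, the non-commuting pairs are dense in $U \times U$. Hence $U$ is a subalgebra of $\End(V)$.

Let $X = \overline X \in U$ have small norm. The operators $\log(\id \pm X)$ are then self-conjugate elements of $U$, and so lie in $\fg_1$. Therefore $\id \pm X$ are positive maps. If $x$ spans an extreme ray of the positive cone of $E_Q$, the equation $2x = (x + Xx) + (x - Xx)$ forces $Xx \in \RR x$. The cone is closed, pointed and generating, so its extreme rays span $E_Q$. Thus one basis diagonalises all self-conjugate elements of $U$. These span $U$, so $U$ is commutative, a contradiction.

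\smallskip\noindent\emph{Step 2: the map $X \mapsto X(1)$ is a bijection $U \to V$.} Suppose that $Z \in U^{\otimes n}$ has $Z(1) = 0$. For every $z \in \CC$, the operator $zZ + \bar z \overline Z$ lies in $\fg_n$ and kills $1$. It generates a group of unital positive maps, which is bounded, and so it is diagonalisable with imaginary spectrum. If $Z$ and $\overline Z$ have a common eigenvector, with eigenvalues $\lambda$ and $\mu$, then $z\lambda + \bar z \mu$ is imaginary for all $z$. This means that
\begin{equation} \label{eq:eigen}
\mu = -\bar\lambda.
\end{equation}
Now let $X \in U$ have $X(1) = 0$. The diagonalisable operators $X + \overline X$ and $i(X - \overline X)$ commute by Step~1, so $X$ and $\overline X$ have a common eigenbasis. Let $v$ be a vector in it, with eigenvalues $\lambda$ and $\mu$. Applying \eqref{eq:eigen} to $X$ and $v$ gives $\mu^2 = \bar\lambda^2$. Applying it to $X \otimes X$ and $v \otimes v$ gives $\mu^2 = -\bar\lambda^2$. Hence $\lambda = 0$, and so $X = 0$. The map is therefore injective, and it is surjective since $\dim U \geq D$.

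\smallskip\noindent\emph{Step 3: the product.} For $x \in V$, let $L_x \in U$ and $R_x \in \overline U$ be the unique operators sending $1$ to $x$. Then $L_1 = R_1 = \id$ and $\overline{L_x} = R_{x^*}$. By Step~1 we have $L_x y = L_x R_y 1 = R_y x$, and we call this element $xy$. The product is bilinear with unit $1$, and
\[
(xy)z = R_z L_x y = L_x R_z y = x(yz), \qquad (xy)^* = \overline{L_x}(y^*) = y^* x^*.
\]
So $V$ is a unital $*$-algebra.

For $k \in V^{\otimes n}$, left multiplication $L_k$ lies in $U^{\otimes n} \subseteq \fl_n$. Hence $L_k + R_{k^*} \in \fg_n$, and its exponential $\Ad_{\exp k}$ lies in $\cP_n$. In a finite-dimensional complex algebra every invertible element is an exponential, and the invertible elements are dense. This proves i).

\smallskip\noindent\emph{Step 4: positivity.} Suppose that $k \in V$ has $kk^* = 0$. Then $1 + zk + \bar z k^* = \Ad_{1+zk}(1) \geq 0$ for all $z \in \CC$. So $k$ vanishes on every state, that is, $k = 0$. By (F5), $V$ is a C*-algebra.

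Each $kk^* = \Ad_k(1)$ is positive in $V_{Q^n}$. Conversely, let $x \geq 0$ in $V_{Q^n}$. Write $x = x_+ - x_-$ by functional calculus, and let $p$ be the support projection of $x_-$. Then both $x_-$ and $-x_- = \Ad_p(x)$ are positive in $V_{Q^n}$, so $x_- = 0$. This proves ii).
\end{proof}

As a first application, we obtain C*-algebras from an operational form of homogeneity. Earlier derivations combine homogeneity of the cone with self-duality \cite{BW} or with transitivity on pure states \cite{BUW}. Neither is needed when the automorphisms of the cone come from events.

\begin{corollary} \label{cor:homog}
Suppose that, for all $n$, every effect on $Q^n$ in the interior of the positive cone is proportional to $1 \circ f$, for some events $f, g \colon Q^n \to Q^n$ such that $g \circ f$ is a non-zero multiple of the identity. Then the conclusions of Theorem~\ref{thm:gap} hold.
\end{corollary}

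\begin{proof}
Each such $\hat f$ lies in $\Gamma_n$. The effects form a convex set which contains $0$ and spans $E_{Q^n}$, and which therefore has non-empty interior. So the orbit of $1$ under $\Gamma_n$ has non-empty interior, and $\dim \Gamma_n \geq D^n$.
\end{proof}

\subsection{The pointer} \label{sec:thepointer}

Let $G_n$ be the closure of the group of maps $\hat u$, for reversible $u \colon Q^n \to Q^n$. These maps are isometries of $E_{Q^n}$, so $G_n$ is a compact subgroup of $\Gamma_n$.

\begin{lemma} \label{lem:pointer}
If $Q$ is a pointer, then $\dim G_{n+1} \geq D^n - 2D$ for all $n$. The conclusions of Theorem~\ref{thm:gap} hold, and the C*-algebra $V$ is not commutative.
\end{lemma}

\begin{proof}
By \eqref{eq:pointer}, the image of the smooth map
\[
G_{n+1} \times E_Q^* \times E_Q \to E_{Q^n}, \qquad (T, \sigma, b) \mapsto (\id \otimes \sigma)\big(T(1 \otimes b)\big)
\]
contains every effect on $Q^n$, and so has non-empty interior. By Sard's theorem, its domain has dimension at least $D^n$. This gives the inequality, and so Theorem~\ref{thm:gap} applies. A finite-dimensional commutative C*-algebra has only finitely many unital order automorphisms. So if $V$ were commutative, every $G_n$ would be finite, contradicting the inequality.
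\end{proof}

\section{From the Pointer to Arbitrary Systems} \label{sec:general}

We now assume Axioms~\ref{ax:LT} and~\ref{ax:pointer}. If the pointer has $\dim V_Q \leq 1$, then by \eqref{eq:pointer} every effect is a multiple of discarding. Each $V_A$ is then $0$ or $\CC$, and Theorem~\ref{thm:main} below is immediate. So suppose that $\dim V_Q \geq 2$, and write $\cQ$ for the non-commutative C*-algebra $V_Q$ given by Lemma~\ref{lem:pointer}. Systems with $V_A = 0$ are assigned the zero algebra, and we ignore them in the proofs.

\subsection{Matrix order}

We first use copies of the pointer to decide which matrices over $V_A$ are positive.

\begin{lemma} \label{lem:CP}
For all $m, n \geq 0$, every CP map $\Phi \colon \cQ^{\otimes m} \to \cQ^{\otimes n}$ and every system $A$, the map $\id \otimes \Phi \colon V_{A \otimes Q^m} \to V_{A \otimes Q^n}$ is positive.
\end{lemma}

\begin{proof}
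The maps $\Phi$ with this property include those induced by events. They are closed under sums, positive multiples, composites and limits, so by Theorem~\ref{thm:gap} they include every $\Ad_k$.

By the Kraus decomposition, it suffices to treat $\Phi(x) = v x_0 v^*$. Here $x_0$ is the component of $x$ in a simple summand $\cB(\cH)$ of $\cQ^{\otimes m}$, and $v \colon \cH \to \cK$ for a simple summand $\cB(\cK)$ of $\cQ^{\otimes n}$. Choose unit vectors $\xi \in \cH$ and $\eta \in \cK$, and let $p$ be the projection onto $\xi$. Define $k \in \cB(\cH \otimes \cK) \subseteq \cQ^{\otimes (m+n)}$ by $k(\zeta \otimes \zeta') = \langle \eta, \zeta' \rangle\, \xi \otimes v\zeta$. Then
\[
\Ad_k(x \otimes 1) = p \otimes \Phi(x).
\]
There is a state $\sigma$ of $Q^m$ with $\sigma(p) > 0$. Hence $\Phi$ is a positive multiple of the composite of $x \mapsto x \otimes 1$, $\Ad_k$ and $\sigma \otimes \id$.
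\end{proof}

\begin{lemma} \label{lem:opsys}
Each $V_A$ can be made an operator system, with its given order and unit, in such a way that each $\hat f$ is CP and $V_{A \otimes Q^n} = V_A \otimes \cQ^{\otimes n}$ as operator systems.
\end{lemma}

Here, for a finite-dimensional C*-algebra $F = \bigoplus_j M_{d_j}$, the operator system $V_A \otimes F$ is $\bigoplus_j M_{d_j}(V_A)$.

\begin{proof}
Since $\cQ$ is not commutative, its tensor powers have arbitrarily large simple summands. So for any finite-dimensional C*-algebra $F$ there are an $n$, a CP map $\iota \colon F \to \cQ^{\otimes n}$ and a UCP map $\pi \colon \cQ^{\otimes n} \to F$ with $\pi\iota = \id$. Call $x \in V_A \otimes F$ positive when $(\id \otimes \iota)(x) \geq 0$ in $V_{A \otimes Q^n}$.

Let $\Phi \colon F \to F'$ be CP, and choose $\iota', \pi'$ for $F'$. Since $\iota'\Phi = (\iota'\Phi\pi)\iota$, Lemma~\ref{lem:CP} shows that $\id \otimes \Phi$ is positive. Taking $\Phi = \id$, we see that the cones do not depend on the choices made. In particular, for $F = \cQ^{\otimes n}$ we recover the given cone of $V_{A \otimes Q^n}$.

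Each cone is proper, because $\iota$ is injective. If $x$ is self-adjoint, then $(\id \otimes \iota)(x) + \lambda 1 \geq 0$ for some $\lambda$, and applying $\id \otimes \pi$ gives $x + \lambda 1 \geq 0$. So $1$ is an order unit. It is Archimedean, because the cone is defined by non-strict linear inequalities. Taking $F = M_k$ and using the CP maps $y \mapsto \alpha^* y \alpha$, we see from (F1) that $V_A$ is an operator system.

Each $\hat f$ is CP, since $\hat f \otimes \id_{\cQ^{\otimes n}}$ is induced by an event. Finally, the cone of $M_k(V_{A \otimes Q^n})$ is by construction that of $V_A \otimes F$ for $F = \cQ^{\otimes n} \otimes M_k$. The inclusions and projections of the simple summands of $F$ are CP, so this cone is the direct sum of the corresponding matrix cones over $V_A$.
\end{proof}

\subsection{The product}

An operator system need not be closed under multiplication. However, $V_A \otimes \cQ$ is always closed under multiplication by $1 \otimes \cQ$, and a reversible interaction carries such multipliers to other multipliers. We make this precise in the injective envelope, as in the theory of multipliers of operator spaces \cite{BP}.

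\begin{lemma} \label{lem:algebra}
The operator system $V_A$ is a $*$-subalgebra of its injective envelope.
\end{lemma}

\begin{proof}
Let $J \supseteq V_A$ be the injective envelope (F3). Then $J \otimes \cQ$ is injective, and contains $V_A \otimes \cQ$ as an operator subsystem.

We claim that a UCP map on $J \otimes \cQ$ which fixes $V_A \otimes \cQ$ pointwise is the identity. By (F2), it is a bimodule map over $1 \otimes \cQ$. It therefore preserves each summand $J \otimes M_d$, and has the form $\phi \otimes \id$ there, for a UCP map $\phi$ on $J$. Since $\phi$ fixes $V_A$, it is the identity by (F3).

Now write an effect $a$ on $A$ in the form \eqref{eq:pointer}. By Lemma~\ref{lem:opsys} and injectivity, $\hat u$ and its inverse extend to UCP maps on $J \otimes \cQ$. By the claim, these extensions are mutually inverse. So $\hat u$ extends to a $*$-automorphism $\alpha$, by (F2). For any $x \in V_A$,
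\[
\alpha(1 \otimes b)\,(x \otimes 1) = \alpha\big((1 \otimes b)\,\alpha^{-1}(x \otimes 1)\big) \in V_A \otimes \cQ,
\]
because $\alpha$, $\alpha^{-1}$ and multiplication by $1 \otimes b$ all preserve $V_A \otimes \cQ$. Applying $\id \otimes \sigma$ gives $ax \in V_A$. Since the effects span $V_A$, we are done.
\end{proof}

Let $\cO_A$ be the norm closure of $V_A$ in $J$. This is a C*-algebra, whose self-adjoint part is the completion of $E_A$. Each $\hat f$ extends to a subunital CP map $\cO_B \to \cO_A$, and by continuity the states of $A$ still determine the order of $\cO_A$. By (F2), reversible events induce $*$-isomorphisms. Also by (F2), we have $\cO_{A \otimes Q^n} = \cO_A \otimes \cQ^{\otimes n}$ as C*-algebras, and in particular $\cO_{Q^n} = \cQ^{\otimes n}$. We next treat general composites.

\begin{lemma} \label{lem:composite}
The product of effects extends to an injective $*$-homomorphism $\cO_B \otimes \cO_A \to \cO_{B \otimes A}$.
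\end{lemma}

\begin{proof}
Discarding $B$ induces a UCP map $\iota \colon \cO_A \to \cO_{B \otimes A}$, with $\iota(x) = 1 \otimes x$. Write an effect $a$ on $A$ in the form \eqref{eq:pointer}, and let $\beta$ be the $*$-automorphism of $\cO_{B \otimes A} \otimes \cQ$ induced by $\id_B \otimes u$. Then
\[
(\iota \otimes \id)\big(\hat u(1 \otimes q)\big) = \beta(1 \otimes q) \qquad \text{for all } q \in \cQ.
\]
So $\iota \otimes \id$ preserves the square of $y = \hat u(1 \otimes b)$. By (F2),
\[
(\iota \otimes \id)\big(y\,(x \otimes 1)\big) = (\iota \otimes \id)(y)\,(\iota(x) \otimes 1).
\]
Applying $\id \otimes \sigma$ gives $\iota(ax) = \iota(a)\iota(x)$. Hence $\iota$ is a $*$-homomorphism. By symmetry, so is the map $\cO_B \to \cO_{B \otimes A}$ induced by discarding $A$.

For an effect $c$ on $B$, the maps $x \mapsto c \otimes x$ and $x \mapsto c^\bot \otimes x$ are induced by events. They are therefore CP, and their sum is $\iota$. By (F4),
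\[
c \otimes x = (c \otimes 1)(1 \otimes x) = (1 \otimes x)(c \otimes 1).
\]
So the two homomorphisms have commuting ranges, and their product is the required map. Evaluating on product states shows that it is injective.
\end{proof}

\subsection{Dynamics and effects}

We have not yet shown that the elements of $\cO_A$ are physically available. We start by showing that each self-adjoint element can be used as a Hamiltonian.

\begin{lemma} \label{lem:dynamics}
For each self-adjoint $h \in \cO_A$, the automorphism $\Ad_{\exp(ih)}$ is a norm limit of maps $\hat f$ induced by events $f \colon A \to A$.
\end{lemma}

\begin{proof}
Such limits form a closed semigroup. Let $\cD_A$ be the set of self-adjoint $h$ for which it contains $\Ad_{\exp(ith)}$ for all $t \in \RR$. The derivative of this one-parameter group at $0$ is $i[h, -]$. Applying \eqref{eq:product} to the product of two such groups shows that $\cD_A$ is a real subspace. It is closed, and invariant under reversible events $A \to A$. Since $\cQ$ is finite-dimensional, we also have $1 \otimes \cD_Q \subseteq \cD_{A \otimes Q}$.

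For $h \in \cD_{A \otimes Q}$ and a deterministic state $\sigma$ of $Q$, consider
\[
F(t)(x) = (\id \otimes \sigma)\big(\Ad_{\exp(ith)}(x \otimes 1)\big).
\]
Each $F(t)$ lies in the semigroup, $F(0) = \id$, and $F'(0) = i[(\id \otimes \sigma)(h), -]$. By \eqref{eq:product},
\begin{equation} \label{eq:slice}
(\id \otimes \sigma)(\cD_{A \otimes Q}) \subseteq \cD_A.
\end{equation}
In particular, the complex spans of the spaces $\cD_{Q^n} \subseteq \cQ^{\otimes n}$ form a hereditary sequence.

The group $G_n$ consists of $*$-automorphisms of $\cQ^{\otimes n}$. By (F5), each element of its Lie algebra has the form $i[h,-]$, and then $h \in \cD_{Q^n}$. Hence $\dim \cD_{Q^n} \geq \dim G_n$. Lemmas~\ref{lem:pointer} and~\ref{lem:growth} now give an admissible subspace of $\cQ$ of dimension $D = \dim \cQ$. So $\cD_Q$ contains every self-adjoint element of $\cQ$.

Finally, write an effect $a$ on $A$ in the form \eqref{eq:pointer}. We have $b \in \cD_Q$, so $\hat u(1 \otimes b) \in \cD_{A \otimes Q}$, and then $a \in \cD_A$ by \eqref{eq:slice}. The real span of the effects is dense in the self-adjoint part of $\cO_A$, and the result follows.
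\end{proof}

The effects span a dense subspace of $\cO_A$, but so far they might all be very noisy. We remove the noise by coupling many pointers to the same observable.

\begin{lemma} \label{lem:dense}
Every $a \in \cO_A$ with $0 \leq a \leq 1$ is a norm limit of effects.
\end{lemma}

\begin{proof}
As $\cQ$ is not commutative, there are a self-adjoint $h \in \cQ$, an effect $b$ and a deterministic state $\sigma$ with $\sigma(i[h,b]) \neq 0$. So the function $p(t) = \sigma(e^{ith} b e^{-ith})$, which takes values in $[0,1]$, is injective on some interval $[0, \varepsilon]$. Choose a continuous $g \colon [0,1] \to [0,1]$ with $g(p(\varepsilon t)) = t$ for all $t \in [0,1]$.

Define an effect $e_N$ on $Q^N$ as follows: perform $\{b, b^\bot\}$ on each copy, and accept with probability $g(k/N)$ when $b$ occurs $k$ times. Let $H = \varepsilon a \otimes (h_1 + \dots + h_N)$, where $h_j$ is $h$ in the $j$-th copy. By Lemma~\ref{lem:dynamics}, the element
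\[
a_N = (\id \otimes \sigma^{\otimes N})\big(e^{iH}(1 \otimes e_N)e^{-iH}\big)
\]
is a norm limit of effects. Computing in the commutative C*-algebra generated by $1$ and $a$ gives
\[
a_N = \sum_{k=0}^N g(k/N) \binom{N}{k}\, p(\varepsilon a)^k \big(1 - p(\varepsilon a)\big)^{N-k}.
\]
The Bernstein polynomials of $g$ converge to $g$ uniformly, so $a_N \to g(p(\varepsilon a)) = a$.
\end{proof}

\subsection{The reconstruction theorem}

We can now state our first main result.

\begin{theorem} \label{thm:main}
Let $\Theta$ be a probabilistic theory satisfying local tomography and reversible measurement. Then for each system $A$, the complexified completion $\cO_A$ of $E_A$ has a product making it a C*-algebra with unit $1_A$, in such a way that:
\begin{enumerate}[i)]
\item the effects on $A$ are norm-dense in the unit interval of $\cO_A$, and the states of $A$ are positive functionals which determine its order;
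\item $f \mapsto \hat f$ represents events faithfully as subunital CP maps, sending coarse-graining to addition, with $\sum_x \hat f_x(1) = 1$ for each test $\{f_x\}$;
\item the product of effects extends to an injective $*$-homomorphism $\cO_A \otimes \cO_B \to \cO_{A \otimes B}$, whose image separates the states of $A \otimes B$;
\item for each self-adjoint $h \in \cO_A$, the evolution $x \mapsto e^{ih} x e^{-ih}$ is a norm limit of maps induced by events.
\end{enumerate}
These products are unique, up to reversing all of them at once. Every C*-algebra occurs as some $\cO_A$ in some such theory.
\end{theorem}

\begin{proof}
Existence follows from Lemmas~\ref{lem:opsys}--\ref{lem:dense} and Axiom~\ref{ax:LT}. The last sentence follows from the example $\CStar$.

For uniqueness, take a second family of products with these properties. By i), it has the same positive cones as the first. By (F2) and (F5), the two products on $\cQ$ are equal or opposite on each simple summand. Fix a summand $M_d$ with $d \geq 2$. After reversing the whole second family if necessary, we may assume that the two products agree on $M_d$.

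By iii), in either family $\cO_A \otimes M_d^{\otimes n}$ is a direct summand of the C*-algebra $\cO_{A \otimes Q^n}$. So the two products on $\cO_A$ give the same positive cone in $M_{d^n}(\cO_A)$, for all $n$. The identity map between the two C*-algebras is therefore a UCP order isomorphism, and it is multiplicative by (F2).
\end{proof}

\section{The Category of von Neumann Algebras} \label{sec:vN}

Theorem~\ref{thm:main} identifies the kind of systems and events a theory can have. It does not say which of them are present, and indeed both $\CStar$ and $\vN$ satisfy its hypotheses. We now give further conditions which single out $\vN$.

\subsection{Normal theories}

The first condition below is a form of the directed completeness used in effectus theory \cite{WW}. The second is closure under limits, in the spirit of \cite{CDP10}. The third is a dual form of local tomography, which for finite systems follows from Lemma~\ref{lem:linear}.

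\begin{axiom}[Normality] \label{ax:normal}
\begin{enumerate}[a)]
\item If $(a_j)$ is a net of effects such that $\omega(a_j)$ is increasing for each state $\omega$, then there is an effect $a$ with $\omega(a) = \sup_j \omega(a_j)$ for all $\omega$.
\item If $f_n \colon A \to B$ are events such that $b \circ f_n \circ \omega$ converges uniformly over states $\omega$ and effects $b$, then there is an event $f$ for which the limit is $b \circ f \circ \omega$.
\item An effect on $A \otimes B$ which vanishes on all product states is zero.
\end{enumerate}
\end{axiom}

The theory $\vN$ satisfies this axiom. For b), the hypothesis says that the corresponding maps converge in norm, and a norm limit of normal subunital CP maps is again such a map.

\begin{theorem} \label{thm:normal}
Let $\Theta$ satisfy Axioms~\ref{ax:LT}--\ref{ax:normal}. Then each $\cO_A$ is a von Neumann algebra, and $f \mapsto \hat f$ defines a faithful strong symmetric monoidal functor $\Event_\Theta \to \Event_{\vN}$. It is bijective on the states and on the effects of each system, and its image contains every inner automorphism of each $\cO_A$.
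\end{theorem}

\begin{proof}
\emph{Effects.} Let $a \in \cO_A$ satisfy $\delta \leq a \leq 1$ for some $\delta > 0$. By Lemma~\ref{lem:dense}, there are effects $a_n$ within $2^{-n-2}\delta$ of $a - 2^{-n}\delta$. These increase to $a$, so $a$ is an effect by Axiom~\ref{ax:normal}a). Taking complements, every $a$ with $0 \leq a \leq 1 - \delta$ is an effect. Any $a$ in the unit interval is the increasing limit of the elements $(1 - \frac1n)a$, and so is an effect too.

Since states determine the order, Axiom~\ref{ax:normal}a) now shows that bounded increasing nets in $\cO_A$ have suprema, and that states preserve them. By (F6), $\cO_A$ is a von Neumann algebra and the states of $A$ are normal. Each $\hat f$ is normal, because its composite with any state is a state.

\emph{States and automorphisms.} The multiples of states form a convex cone in the predual of $\cO_A$. As it determines the order, the Hahn--Banach theorem shows that it is norm-dense among all normal positive functionals. So each normal positive functional of norm one is a norm limit of deterministic states, and is a state by Axiom~\ref{ax:normal}b). The same then holds for its multiples by scalars in $[0,1]$. Every unitary in a von Neumann algebra has the form $e^{ih}$. So inner automorphisms are induced by events, by Lemma~\ref{lem:dynamics} and Axiom~\ref{ax:normal}b).

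\emph{Composites.} Every normal functional is now a linear combination of states. By Lemma~\ref{lem:linear}~i), the $*$-subalgebra $\cO_A \otimes \cO_B$ is therefore ultraweakly dense in $\cO_{A \otimes B}$. Let $(\pi_\omega, \cH_\omega)$ and $(\pi_\sigma, \cH_\sigma)$ be the GNS representations of deterministic states of $A$ and $B$. By density, the GNS representation of the normal state $\omega \otimes \sigma$ acts on $\cH_\omega \otimes \cH_\sigma$, and extends $\pi_\omega \otimes \pi_\sigma$.

The sum of these representations over all pairs is normal, and it is faithful by Axiom~\ref{ax:normal}c). On $\cO_A \otimes \cO_B$ it is the tensor product of the faithful normal representations $\bigoplus_\omega \pi_\omega$ and $\bigoplus_\sigma \pi_\sigma$. So it is an isomorphism $\cO_{A \otimes B} \simeq \cO_A \mathbin{\overline{\otimes}} \cO_B$. Naturality and coherence are equations between normal maps, and these hold on elementary tensors.
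\end{proof}

\subsection{Superselection}

It remains to ensure that all algebras and all maps occur. We use the familiar idea that a symmetry gives rise to a superselection rule, under which only invariant operations are allowed.

\begin{definition}
Let $G$ be a group of reversible events $A \to A$. Call $f \colon A \to B$ \emph{invariant} when $f \circ g = f$ for all $g \in G$. A \emph{quotient} of $A$ by $G$ is an invariant event $q \colon A \to A/G$ through which every invariant event factors uniquely.
\end{definition}

As usual, a deterministic state is \emph{pure} when it is not a proper mixture of deterministic states. We call a system $P$ \emph{purifiable} when each of its deterministic states is the marginal of a pure state of $P \otimes B$, for some $B$. Our last axiom says that failures of purification are always due to superselection rules.

\begin{axiom}[Superselection] \label{ax:super}
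\begin{enumerate}[a)]
\item For every set $X$, the coproduct $X \cdot I$ of $X$ copies of $I$ exists in $\Event_\Theta$.
\item Every system has a quotient by every group of its reversible events.
\item Every system is a quotient $P/G$ of a purifiable system $P$.
\end{enumerate}
\end{axiom}

\begin{lemma} \label{lem:super}
Let $\Theta$ satisfy Axioms~\ref{ax:LT}--\ref{ax:normal}.
\begin{enumerate}[i)]
\item If $q \colon A \to A/G$ is a quotient, then $\hat q$ is a $*$-isomorphism from $\cO_{A/G}$ onto the fixed point algebra $\cO_A^G$.
\item If $P$ is purifiable, then $\cO_P \simeq \cB(\cH)$ for some Hilbert space $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Apply the universal property to effects. By Theorem~\ref{thm:normal}, $\hat q$ maps the unit interval of $\cO_{A/G}$ bijectively onto that of $\cO_A^G$. So it is a unital order isomorphism onto $\cO_A^G$. It is also CP, and (F2) applies.

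ii) Suppose that $\cO_P \neq 0$. Let $\psi$ be a pure state of $P \otimes B$, viewed as a normal state of $\cO_P \mathbin{\overline{\otimes}} \cO_B$. Its support is a minimal projection, and it takes only the values $0$ and $1$ on central projections. So the central supports $z$ and $z'$ of its marginals are minimal central projections of $\cO_P$ and $\cO_B$. The factor $z\cO_P \mathbin{\overline{\otimes}} z'\cO_B$ contains the support of $\psi$, so it has type~I. By (F7), $z\cO_P$ has type~I.

Thus every normal state of $\cO_P$ is supported on a single summand which is a type~I factor. A non-trivial central projection would take the value $\frac12$ in some normal state, so there is none. Hence $\cO_P$ is a type~I factor.
\end{proof}

Recall from \cite{Tull} that theories \emph{with direct sums} are the same thing as operational categories. In such a theory, tests and coarse-graining are determined by the finite coproducts of $\Event_\Theta$ together with discarding. So an equivalence of such theories is just a symmetric monoidal equivalence of their categories of events which preserves discarding. Our second main result is the following.

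\begin{theorem} \label{thm:char}
A probabilistic theory with direct sums is equivalent to $\vN$ if and only if it satisfies Axioms~\ref{ax:LT}--\ref{ax:super}.
\end{theorem}

\begin{proof}
We have seen that $\vN$ satisfies Axioms~\ref{ax:LT}--\ref{ax:normal}. In $\vN$, the coproduct $X \cdot I$ is $\ell^\infty(X)$, and quotients are fixed point algebras. Each $\cB(\cH)$ is purifiable. By the bicommutant theorem, a von Neumann algebra $N \subseteq \cB(\cH)$ is the fixed point algebra of the group $\{\Ad_w \mid w \in N' \text{ unitary}\}$. So Axiom~\ref{ax:super} holds.

Conversely, let $\Theta$ satisfy the axioms. The functor of Theorem~\ref{thm:normal} preserves discarding, so we need only show that it is essentially surjective and full. First note that $X \cdot I$ has at least $2^{|X|}$ effects, and that these inject into the effects of a purifiable system. By Lemma~\ref{lem:super}, there are therefore systems with algebra $\cB(\cL)$ for Hilbert spaces $\cL$ of arbitrarily large dimension.

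\emph{Essential surjectivity.} The zero algebra belongs to the empty coproduct. A non-zero von Neumann algebra $N$ has a faithful normal unital representation on every Hilbert space of sufficiently large infinite dimension. So we may take $N \subseteq \cB(\cL) = \cO_R$ for some system $R$. By Theorem~\ref{thm:normal}, the maps $\Ad_w$, for unitary $w \in N'$, are induced by a group $G$ of reversible events on $R$. Then $\cO_{R/G} \simeq N$ by Lemma~\ref{lem:super}.

\emph{Fullness.} Let $\Phi \colon \cO_B \to \cO_A$ be a normal subunital CP map. We may assume that $\Phi \neq 0$. Choose quotients $q \colon P \to A$ and $q' \colon P' \to B$ of purifiable systems, by groups $G$ and $G'$. Using Lemma~\ref{lem:super}, regard $\hat q$ and $\hat q'$ as inclusions $\cO_A \subseteq \cB(\cH)$ and $\cO_B \subseteq \cB(\cK)$.

By (F7), we have $\Phi(x) = v_0^*(x \otimes 1)v_0$ for a contraction $v_0 \colon \cH \to \cK \otimes \cL_0$. Choose a system $R$ with algebra $\cB(\cL)$, where $\dim \cL$ is infinite and larger than the dimensions of $\cH$, $\cK$ and $\cL_0$. Embed $\cL_0 \oplus \cH$ in $\cL$, and let $e$ be the projection onto $\cL_0$. For a unit vector $\kappa \in \cK$, the formula
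\[
v\zeta = v_0\zeta + \kappa \otimes (1 - v_0^* v_0)^{1/2}\zeta
\]
defines an isometry $v \colon \cH \to \cK \otimes \cL$, and $\Phi(x) = v^*(x \otimes e)v$ for $x \in \cO_B$.

Choose unit vectors $\xi \in \cH$ and $\eta \in \cK \otimes \cL$. The isometries $\zeta \mapsto \zeta \otimes \eta$ and $\zeta \mapsto \xi \otimes v\zeta$ both have ranges of codimension $\dim \cL$ in $\cH \otimes \cK \otimes \cL$. So there is a unitary $w$ with $w(\zeta \otimes \eta) = \xi \otimes v\zeta$ for all $\zeta$.

Define $f \colon P \to P'$ in three stages. Prepare $P' \otimes R$ in the vector state $\eta$. Then apply the event inducing $\Ad_{w^*}$ on $P \otimes P' \otimes R$. Finally, discard $P$ and apply the effect $e$ to $R$. Each stage is an event by Theorem~\ref{thm:normal}, and $\hat f(x) = v^*(x \otimes e)v$ for all $x \in \cB(\cK)$.

Thus $q' \circ f$ induces the map $\hat q \circ \Phi$, whose range is fixed by $G$. By faithfulness, $q' \circ f$ is invariant, and so it equals $g \circ q$ for some event $g \colon A \to B$. Since $\hat q$ is injective, $\hat g = \Phi$.
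\end{proof}

Passing to deterministic events, Theorem~\ref{thm:char} equally characterises the monoidal effectus of von Neumann algebras and normal UCP maps.

\section{Discussion}

We have shown that local tomography and reversible measurement lead to complex operator algebras in every dimension, and that two further axioms determine the theory $\vN$. The finiteness of the pointer is used in two ways. It forces the reversible dynamics on many copies to be rich enough for the gap theorem to apply. It then gives each system a matrix order, in which reversible interactions reveal the product.

\subsubsection*{Comparison with reconstructions from purification}

The theorem of Nakahira \cite{Nakahira} also uses two principles, one of them local tomography. It assumes that all systems are finite-dimensional, and yields full matrix algebras. Theorem~\ref{thm:main} uses a different second principle, and yields all C*-algebras, including commutative ones and factors of types II and III.

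Nakahira's proof transports two-sided perturbations of the identity along reversible dilations, and the last step of Lemma~\ref{lem:dynamics} is of the same kind. That proof then passes through homogeneity and the classification of Euclidean Jordan algebras. Theorem~\ref{thm:gap} instead constructs the associative product directly.

\subsubsection*{Comparison with Jordan-algebraic and dynamical approaches}

In infinite dimensions, Alfsen and Shultz \cite{AS} characterise the state spaces of operator algebras geometrically. They first obtain a Jordan algebra, and then require an orientation or a correspondence between observables and generators of dynamics. Grgin and Petersen \cite{GP} and Kapustin \cite{Kapustin} showed that, given such a correspondence, the composition of systems leads towards an associative product. In our setting this correspondence is a conclusion, Theorem~\ref{thm:main}~iv).

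Lie algebras of reversible maps on locally tomographic composites were used by de la Torre, Masanes, Short and M\"uller \cite{dlT}, for systems already assumed to be qubits. Lemma~\ref{lem:growth} was suggested by Sam and Snowden's description of the spectrum of a twisted commutative algebra in terms of Grassmannians \cite{SS}. The proof below is direct.

\subsubsection*{Comparison with effectus theory}

The reconstruction of \cite{WW} represents an effectus in a category of Jordan algebras, whereas Theorem~\ref{thm:char} gives an equivalence with $\vN$. In this respect it is a counterpart, for mixed processes, of the axioms of Heunen and Kornell for Hilbert spaces \cite{HK}. Unlike both of those works, we take the scalars to be $[0,1]$ from the start. For effectuses this assumption has a known order-theoretic formulation: a directed complete effect monoid without zero divisors is $\{0\}$, $\{0,1\}$ or $[0,1]$ \cite{WWW}.

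\subsubsection*{Further questions}

Axiom~\ref{ax:pointer} requires all of the randomness in a measurement to come from the system and the pointer. This is why it excludes classical probability theory. One could instead ask only that each effect be a mixture of effects of the form \eqref{eq:pointer}, which holds for finite classical systems. We do not know whether this weaker condition, with local tomography, still forces systems to be C*-algebras. It would also be interesting to classify the theories satisfying Axiom~\ref{ax:pointer} without local tomography.

\appendix

\section{Basic Facts about Operator Algebras} \label{app:facts}

An \emph{operator system} is a unital $*$-closed subspace of a C*-algebra, not necessarily complete, together with the positive cones that it inherits in all matrix sizes. A C*-algebra $J$ is \emph{injective} when UCP maps into $J$ extend along inclusions of operator systems. We use the following results.

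\begin{enumerate}[(F1)]
\item (Choi--Effros; \cite[Theorem~13.1]{Paulsen}.) Let $V$ be a complex vector space with an involution, and let $C_k$ be proper convex cones of self-adjoint elements of $M_k(V)$. Suppose that $\alpha^* C_k \alpha \subseteq C_l$ for all scalar $k \times l$ matrices $\alpha$, and that $1 \in V$ is such that each $1 \otimes 1_k$ is an Archimedean order unit. Then $V$ is an operator system with these cones and this unit.

\item (Choi; \cite[Theorem~3.18]{Paulsen}.) Let $\Phi$ be a UCP map between C*-algebras, and $y$ self-adjoint with $\Phi(y^2) = \Phi(y)^2$. Then $\Phi(yx) = \Phi(y)\Phi(x)$ and $\Phi(xy) = \Phi(x)\Phi(y)$ for all $x$. Further, a unital order isomorphism between C*-algebras is a Jordan isomorphism, so it preserves squares \cite{Kadison}. Hence one which is also CP is a $*$-isomorphism.

\item (Hamana; \cite[Chapter~15]{Paulsen}.) Each operator system $V$ is an operator subsystem of an injective C*-algebra $J$, its \emph{injective envelope}, on which the identity is the only UCP map fixing $V$ pointwise. Matrix algebras over injective C*-algebras are injective, as are finite direct sums of injective C*-algebras.

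\item (\cite[Theorem~1.4.2]{Arveson}.) If $\pi$ is a unital $*$-homomorphism between C*-algebras, and both $\Phi$ and $\pi - \Phi$ are CP, then $\Phi(x) = \Phi(1)\pi(x) = \pi(x)\Phi(1)$ for all $x$.

\item A finite-dimensional unital complex $*$-algebra in which $kk^* = 0$ implies $k = 0$ is $*$-isomorphic to a direct sum of matrix algebras. Every $*$-derivation of such an algebra has the form $i[h,-]$ with $h$ self-adjoint. A Jordan isomorphism between two such algebras is multiplicative or anti-multiplicative on each simple summand.

\item (Kadison; \cite[Section~III.3]{Takesaki}.) Suppose that bounded increasing nets of self-adjoint elements in a C*-algebra have suprema, and that the positive functionals preserving these suprema separate points. Then it is isomorphic to a von Neumann algebra.

\item (\cite[Sections~IV.5 and~V.2]{Takesaki}.) The spatial tensor product of two factors is a factor, and has type~I only if both do. A normal unital representation of a von Neumann algebra $N \subseteq \cB(\cK)$ is equivalent to a subrepresentation of some $x \mapsto x \otimes 1$. Hence, by Stinespring's theorem, each normal subunital CP map $N \to \cB(\cH)$ has the form $x \mapsto v^*(x \otimes 1)v$ for a contraction $v \colon \cH \to \cK \otimes \cL$.
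\end{enumerate}

\section{Proof of the Growth Lemma} \label{app:growth}

\noindent\emph{Proof of Lemma~\ref{lem:growth}.} Let $w = \dim W$, and let $Y = \Lambda^D W \subseteq W^{\otimes D}$ be the space of alternating tensors. For $m \geq 1$, regard $\Sym^m Y$ as a subspace of $W^{\otimes Dm}$, and put
\[
Z_m = K_{Dm} \cap \Sym^m Y.
\]

\smallskip\noindent\emph{Step 1: each $Z_m$ is non-zero.} Schur--Weyl duality gives
\[
W^{\otimes n} = \bigoplus_\lambda \mathbb{S}_\lambda(W) \otimes [\lambda].
\]
Here $\lambda$ ranges over the partitions of $n$ with at most $w$ rows, and $\mathbb{S}_\lambda(W)$ and $[\lambda]$ are the corresponding irreducible representations of $GL(W)$ and of the symmetric group $\fS_n$. There are at most $(n+1)^w$ such partitions. By Weyl's dimension formula, $\dim \mathbb{S}_\lambda(W) \leq (n+1)^{w^2}$.

Fix $m$. If $\lambda_D < m$, then at most $wm$ boxes of $\lambda$ lie outside its first $D - 1$ rows. A standard tableau is determined by the set of entries in each row, so in this case
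\[
\dim [\lambda] \leq \frac{n!}{\prod_j \lambda_j!} \leq n^{wm}(D-1)^n.
\]
The summands with $\lambda_D < m$ thus have total dimension at most $(D-1)^n$ times a polynomial in $n$. By the hypothesis on growth, some $K_n$ contains a copy of $[\lambda]$ with $\lambda_D \geq m$. By the branching rule, the restriction of $[\lambda]$ to $\fS_{Dm}$ contains $[\mu]$, where $\mu$ is the rectangle with $D$ rows of length $m$.

Let $\pi \in \CC[\fS_{Dm}]$ be the idempotent which antisymmetrises each of $m$ consecutive blocks of $D$ factors, and then symmetrises over the blocks. For any vector space $T$, it projects $T^{\otimes Dm}$ onto $\Sym^m(\Lambda^D T)$. For $T = \CC^D$, this image is the representation $\det^m = \mathbb{S}_\mu(T)$. Hence $\pi$ is non-zero on $[\mu]$.

Letting $\pi$ act on the first $Dm$ factors, we obtain a non-zero element of $K_n \cap (\Sym^m Y \otimes W^{\otimes (n - Dm)})$. Contracting its remaining factors with suitable functionals gives a non-zero element of $Z_m$.

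\smallskip\noindent\emph{Step 2: some $\xi \neq 0$ in $Y$ has $\xi^{\otimes m} \in Z_m$ for all $m$.} Identify the dual of $\Sym^m Y$ with the homogeneous polynomials of degree $m$ on $Y$, through $p(\xi) = \langle p, \xi^{\otimes m} \rangle$. Let $Z_m^\bot$ be the annihilator of $Z_m$.

Each $\varphi \in Y^*$ extends to a sum of product functionals on $W^{\otimes D}$. Since the sequence is hereditary, $(\id \otimes \varphi)(Z_{m+1}) \subseteq Z_m$. Dually, $\varphi \cdot Z_m^\bot \subseteq Z_{m+1}^\bot$. So $\bigoplus_{m \geq 1} Z_m^\bot$ is a homogeneous ideal. By Step~1, there is no degree in which it contains all polynomials. By the projective Nullstellensatz it has a common zero $\xi \neq 0$, and then $\xi^{\otimes m} \in Z_m$ for all $m$.

\smallskip\noindent\emph{Step 3: the admissible subspace.} Let
\[
U = \{(\id \otimes \chi)(\xi) \mid \chi \in (W^{\otimes (D-1)})^*\} \subseteq W.
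\]
Then $\xi \in U \otimes W^{\otimes (D-1)}$. Since $\xi$ is alternating, it lies in $\Lambda^D U$, and so $\dim U \geq D$. Finally, contracting the last $D - 1$ factors of each copy of $\xi$ in $\xi^{\otimes m} \in K_{Dm}$ shows that $U^{\otimes m} \subseteq K_m$. \hfill$\qed$

\end{document}
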